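\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\frake}{\mathfrak e}
\newcommand{\zxz}[4]{\begin{pmatrix} #1 & #2 \\ #3 & #4 \end{pmatrix}}
\newcommand{\kzxz}[4]{\left(\begin{smallmatrix} #1 & #2 \\ #3 & #4\end{smallmatrix}\right)}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Mp}{\operatorname{Mp}}
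\newcommand{\Orth}{\operatorname{O}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sing}{\operatorname{sing}}
\newcommand{\sig}{\operatorname{sig}}

\begin{document}

\title[A direct proof of the converse theorem]{A direct proof of the converse theorem for Borcherds products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bruinier's converse theorem for Borcherds products on the lattices $D\oplus U(N)\oplus U$. The input of the lift is obtained from the Fourier--Jacobi expansion of the logarithm of the given modular form by solving a triangular system of equations. The argument needs no harmonic Maass forms, no Kudla--Millson lift, and no newform theory.
\end{abstract}

\maketitle

\section{Introduction}

The multiplicative lift of Borcherds \cite{Bo1}, \cite{Bo2} produces meromorphic modular forms on $\Orth(n,2)$ whose divisors are linear combinations of special divisors. Bruinier \cite{Br2} proved for a large class of lattices that this property characterizes the image of the lift. The purpose of this paper is to give an elementary proof of his theorem.

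Let $(L,Q)$ be an even lattice of signature $(n,2)$ with dual $L'$, and let $\D^+$ be a connected component of the space of oriented negative definite planes in $L\otimes\R$. We write $\Gamma=\Gamma(L)$ for the group of isometries of $L$ that preserve $\D^+$ and act trivially on $L'/L$. A vector $\lambda$ of positive norm defines a divisor $\lambda^\perp$ on $\D^+$. The special divisors are the sums
\[
Z(m,\mu)=\sum_{\substack{\lambda\in L+\mu\\ Q(\lambda)=m}}\lambda^\perp,\qquad m>0,\quad \mu\in L'/L .
\]
Let $M^!_{1-n/2,L^-}$ be the space of weakly holomorphic modular forms of weight $1-n/2$ for the Weil representation of $L^-=(L,-Q)$, see Section \ref{sect:vv}. We recall the properties of the lift that we need from \cite[Theorem 13.3]{Bo2} and \cite[Theorem 3.22]{Br1}.

\begin{theorem}[Borcherds]
\label{thm:bo}
Let $f=\sum_{\mu,m}c(m,\mu)q^m\frake_\mu\in M^!_{1-n/2,L^-}$, with $c(m,\mu)\in\Z$ for $m<0$. Its lift $\Psi(z,f)$ is a meromorphic modular form for $\Gamma$ of weight $c(0,0)/2\in\Q$, with a multiplier system of finite order and with divisor
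\[
\frac12\sum_{\mu\in L'/L}\sum_{m>0}c(-m,\mu)Z(m,\mu).
\]
\end{theorem}

Borcherds asked for a converse in \cite[Problem 16.10]{Bo2}. Write $U(N)$ for $\Z^2$ with the quadratic form $Nx_1x_2$, and put $U=U(1)$. The following answer is \cite[Theorem 1.2]{Br2}.

\begin{theorem}[Bruinier]
\label{thm:main}
Let $L\cong D\oplus U(N)\oplus U$, where $N\geq 1$ and $D$ is an even positive definite lattice of rank $n-2\geq 1$. Let $F$ be a meromorphic modular form for $\Gamma(L)$ such that $\dv(F)$ is a linear combination of the $Z(m,\mu)$. Then $F=C\cdot\Psi(z,f)$ for some $C\in\C^\times$ and some $f\in M^!_{1-n/2,L^-}$ with integral principal part.
\end{theorem}

\begin{corollary}
\label{cor:main}
The same conclusion holds if $L\cong K\oplus U$, where $K$ is any isotropic even lattice of signature $(n-1,1)$ and $n\geq 3$.
\end{corollary}

The corollary appears in \cite[Corollary 1.3]{Br2} with an input belonging to a sublattice of $L$. For $n\geq 4$ it is contained in a theorem of Metzler \cite{Me}, who does not need $K$ to be isotropic. The separate result of \cite{Br2} on lattices of prime level is not considered here.

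All earlier proofs of Theorem \ref{thm:main} for general $N$ that we know of have two stages. First, $\log|F|$ is expressed through the regularized theta lift of a harmonic Maass form \cite[Theorem 4.23]{Br1}. This reduces the problem to the injectivity of the Kudla--Millson lift. Second, one proves this injectivity. Bruinier does so by combining the Fourier expansion of the lift with a newform theory for the Weil representation. Other derivations of the Fourier expansion, with applications to injectivity, are given in \cite{Zu}, \cite{MZ}, \cite{LZZ}, while \cite{Me} uses cycle integrals. For $N=1$ the theorem goes back to \cite[Theorem 5.12]{Br1}, and a different proof in that case results from the work of Heim and Murase \cite{HM} together with \cite{Br3}. For unimodular lattices see also \cite{BrFr}, \cite{BF}.

Our proof omits both stages and constructs $f$ from $F$. The idea is as follows. An element $f\in M^!_{1-n/2,L^-}$ amounts to a family of Jacobi forms $\phi_v$ of weight $0$, indexed by $v\in(\Z/N\Z)^2$. If $F$ is the lift of $f$, then the suitably normalized Fourier--Jacobi coefficients of $\log F$ are the Hecke sums
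\begin{align}
\label{eq:idea}
\psi_h=\sum_{ks=h}\;\sum_{0\leq l<s}\phi_{(s,-l)}\circ\zxz{k}{l}{0}{s},\qquad h\geq 1 .
\end{align}
This system is triangular: apart from $(h,0)$, every index $v$ on the right hand side has $\gcd(v)<h$. So for any $F$ as in the theorem we can use \eqref{eq:idea} to \emph{define} the $\phi_v$ recursively. Koecher's argument shows that the singular Fourier coefficients of $\psi_h$ are determined by $\dv(F)$, and it follows that the $\phi_v$ have the required principal parts.

The description of the input by Jacobi forms and the expansion \eqref{eq:idea} of a given Borcherds product are known. They are due to Borcherds \cite{Bo1} and Gritsenko and Nikulin \cite{GN} for $N=1$, and to Wang and Williams \cite{WW} for the lattices considered here; see also Carnahan \cite{Ca} for $D=0$ and Kudla \cite{Ku} for general lattices. These works suggested our construction, although we do not use their results. Comparing $F$ near a cusp with an explicit function that has the same divisor is in the spirit of the local Borcherds products of \cite{BrFr}. Besides Theorem \ref{thm:bo}, we rely only on classical facts, which are stated in Section \ref{sect:2}.

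In Section \ref{sect:3} we compute the singular part of $\psi_h$ at every cusp. In Section \ref{sect:4} we solve \eqref{eq:idea} and prove Theorem \ref{thm:main} and Corollary \ref{cor:main}. Section \ref{sect:5}, which is not needed for these proofs, shows that the same triangularity also replaces newform theory in the injectivity theorem of \cite{Br2}.

\section{Preliminaries}
\label{sect:2}

Unless stated otherwise, $L=D\oplus U(N)\oplus U$ is as in Theorem \ref{thm:main}. We normalize the bilinear form by $(\lambda,\lambda)=2Q(\lambda)$, and put $e(x)=e^{2\pi ix}$ and $q=e(\tau)$.

\subsection{The tube domain}

We realize $V=L\otimes\Q$ as $\Mat_2(\Q)\oplus D_\Q$, and always write its elements as
\[
\lambda=\left(\zxz{r}{s}{t}{u},x\right),\qquad Q(\lambda)=ru-st+Q(x).
\]
The lattice $L$ is given by $r,t,u\in\Z$, $s\in N\Z$, $x\in D$, and its dual by $r,s,u\in \Z$, $t\in\frac1N\Z$, $x\in D'$. If $t=j/N$, we denote the class of $\lambda\in L'$ by
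\[
[s,j,x]\in(\Z/N\Z)^2\times D'/D\cong L'/L .
\]

Let $V_0\subset V$ be the subspace $r=u=0$, of signature $(n-1,1)$, and let $\lambda_0$ be the projection of $\lambda$ to $V_0$. We write $z=(\tau,\zeta,\omega)$ for the vector of $V_0(\C)$ with $s=-\tau$, $t=-\omega$, $x=\zeta$, and put $y=\Im (z)$. Let $w(z)\in V(\C)$ be the isotropic vector with projection $z$ and with $r=1$. By means of $w$ we identify
\[
\calH=\{z\in V_0(\C):\; \Im(\tau)>0,\ Q(y)<0\}
\]
with $\D^+$. Then $\lambda^\perp$ is the divisor of the function
\begin{align}
\label{eq:pair}
(\lambda,w(z))=-rQ(z)+(\lambda_0,z)+u,\qquad\text{where}\quad (\lambda_0,z)=s\omega+t\tau+(x,\zeta).
\end{align}

The automorphy factor of an isometry $g$ is defined by $gw(z)=J(g,z)w(gz)$. A modular form of weight $\kappa\in\Q$ satisfies $F(gz)=\chi(g)J(g,z)^\kappa F(z)$ for $g\in\Gamma$. Here $\chi$ is a multiplier system, which has finite order because $\Gamma$ has finite abelianization for $n\geq3$. We will use the classical consequence of the Koecher principle that, for $n\geq 3$, a modular form of weight $\kappa\leq 0$ which is holomorphic on $\calH$ is constant.

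\subsection{The Jacobi group}

A matrix $M=\kzxz{a}{b}{c}{d}\in\GL_2^+(\Q)$ of determinant $\delta$ acts on $\calH$ by
\[
Mz=\left(\frac{a\tau+b}{c\tau+d},\ \frac{\delta\zeta}{c\tau+d},\ \delta\omega-\frac{\delta cQ(\zeta)}{c\tau+d}\right).
\]
This action normalizes the Heisenberg group $H(\Q)$, which consists of the maps
\[
z\mapsto\big(\tau,\ \zeta+\alpha\tau+\beta,\ \omega+Q(\alpha)\tau+(\alpha,\zeta)+\sigma\big),\qquad \alpha,\beta\in D_\Q,\quad \sigma\in\Q .
\]
All these transformations come from rational isometries of $V$ whose automorphy factors depend only on $\tau$. In particular, \eqref{eq:pair} gives
\begin{align}
\label{eq:sl2}
(c\tau+d)\,(\lambda,w(\gamma z))=(\lambda\gamma,w(z)),\qquad \gamma=\kzxz{a}{b}{c}{d}\in\SL_2(\Z),
\end{align}
where $\gamma$ acts on the matrix part of $\lambda$ by right multiplication.

Let $H(\Z)$ be the subgroup with $\alpha,\beta\in D$ and $\sigma\in\Z$. Then $\Gamma^J=\SL_2(\Z)\ltimes H(\Z)$ is an arithmetic subgroup of $\SL_2\ltimes H$. Hence $\Gamma\cap\Gamma^J$ has finite index in $\Gamma^J$, and $\Gamma^J$ is commensurable with its conjugates under $\GL_2^+(\Q)$.

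\begin{definition}
A \emph{Jacobi function} of index $h>0$ is a function $\phi(z)=\varphi(\tau,\zeta)e(h\omega)$, with $\varphi$ holomorphic on $\H\times D_\C$, which is invariant under some subgroup of finite index in $\Gamma^J$. It has a Fourier expansion $\sum_\nu a(\nu)e((\nu,z))$ over a lattice in $V_0$, and its \emph{singular part} is
\[
\sing(\phi)=\sum_{Q(\nu)>0}a(\nu)e((\nu,z)).
\]
\end{definition}

No growth condition is imposed. The Jacobi functions of index $h$ form a vector space, and composition with $M\in\GL_2^+(\Q)$ takes them to Jacobi functions of index $h\det(M)$. If $g$ is an upper triangular matrix or an element of $H(\Z)$, then it acts by an affine map whose linear part multiplies $Q$ by a positive number. For such $g$ we therefore have
\begin{align}
\label{eq:singg}
\sing(\phi\circ g)=\sing(\phi)\circ g .
\end{align}

\subsection{Vector valued modular forms}
\label{sect:vv}

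Let $T=\kzxz{1}{1}{0}{1}$ and $S=\kzxz{0}{-1}{1}{0}$. Their standard lifts generate $\Mp_2(\Z)$, and in the Weil representation of an even lattice $L$ they act on $\C[L'/L]$ by
\[
\rho_L(T)\frake_\mu=e(Q(\mu))\frake_\mu,\qquad
\rho_L(S)\frake_\mu=\frac{e(-\sig(L)/8)}{\sqrt{|L'/L|}}\sum_{\mu'}e(-(\mu,\mu'))\frake_{\mu'} .
\]
Thus a holomorphic function $f=\sum_\mu f_\mu\frake_\mu$ on $\H$ belongs to $M^!_{1-n/2,L^-}$ if and only if
\begin{align}
\label{eq:T}
f_\mu(\tau+1)&=e(-Q(\mu))f_\mu(\tau),\\
\label{eq:S}
f_\mu(-1/\tau)&=\frac{(\tau/i)^{1-n/2}}{\sqrt{|L'/L|}}\sum_{\mu'}e((\mu,\mu'))f_{\mu'}(\tau),
\end{align}
and its $q$-expansion has only finitely many terms with negative exponent.

For a holomorphic function $f:\H\to\C[L'/L]$ and a row vector $v=(v_1,v_2)\in\Z^2$ we put
\[
\tilde f_v(z)=\sum_{j\bmod N}\;\sum_{x\in D'}e(jv_2/N)\,f_{[v_1,j,x]}(\tau)\,e\big(Q(x)\tau+(x,\zeta)+\omega\big).
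\]
This depends only on $v$ modulo $N$. The next lemma is a form of the theta decomposition, compare \cite{WW}.

\begin{lemma}
\label{lem:theta}
The map $f\mapsto(\tilde f_v)_{v\in(\Z/N\Z)^2}$ is a bijection onto the set of families of $H(\Z)$-invariant holomorphic functions of the form $\varphi(\tau,\zeta)e(\omega)$. Equation \eqref{eq:T} holds if and only if $\tilde f_v\circ T=\tilde f_{vT}$ for all $v$, and \eqref{eq:S} holds if and only if $\tilde f_v\circ S=\tilde f_{vS}$ for all $v$.
\end{lemma}

\begin{proof}
A function $\varphi(\tau,\zeta)e(\omega)$ is $H(\Z)$-invariant exactly if it has an expansion
\[
\sum_{x\in D'}a_x(\tau)\,e\big(Q(x)\tau+(x,\zeta)+\omega\big)
\]
in which $a_x$ depends only on $x+D$. So the first claim follows by Fourier inversion on $\Z/N\Z$. Since $Q([v_1,j,x])=Q(x)-v_1j/N$ and $vT=(v_1,v_1+v_2)$, we also get the claim on $T$.

Put $\Theta_x(z)=\sum_{x'\in x+D}e(Q(x')\tau+(x',\zeta)+\omega)$. Poisson summation gives
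\[
\Theta_x(Sz)=\frac{(\tau/i)^{n/2-1}}{\sqrt{|D'/D|}}\sum_{x'\in D'/D}e(-(x,x'))\Theta_{x'}(z).
\]
Define $g$ by requiring that $g_\mu(-1/\tau)$ be the right hand side of \eqref{eq:S}. Then
\[
\tilde g_v(Sz)=\frac1N\sum_{j,s',j'\bmod N}\;\sum_{x\in D'/D}e\Big(\frac{jv_2-js'-v_1j'}{N}\Big)f_{[s',j',x]}(\tau)\Theta_x(z)=\tilde f_{(v_2,-v_1)}(z).
\]
Hence $g=f$ if and only if $\tilde f_v\circ S=\tilde f_{vS}$ for all $v$.
\end{proof}

By a \emph{principal part} we mean a finite sum $P=\sum_{\mu,m}c(m,\mu)q^m\frake_\mu$ such that $c(m,\mu)=c(m,-\mu)$, and $c(m,\mu)=0$ unless $m<0$ and $m\in\Z-Q(\mu)$. We put
\[
Z(P)=\frac12\sum_{\mu}\sum_{m>0}c(-m,\mu)Z(m,\mu)=\frac12\sum_{\lambda\in L'}c(-Q(\lambda),\lambda)\,\lambda^\perp .
\]
Every linear combination of special divisors has this form. Since $P$ satisfies \eqref{eq:T}, the functions $\tilde P_v$ are $H(\Z)$-invariant and satisfy $\tilde P_v\circ T=\tilde P_{vT}$.

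\section{Special divisors and Fourier--Jacobi expansions}
\label{sect:3}

Let $F$ be a meromorphic modular form of weight $\kappa$ for $\Gamma$ with $\dv(F)=Z(P)$. We choose $m_0>0$ such that $c(m,\mu)=0$ for $m<-m_0$.

Fix $\gamma=\kzxz{a}{b}{c}{d}\in\SL_2(\Z)$ and put $G(z)=(c\tau+d)^{-\kappa}F(\gamma z)$. By \eqref{eq:sl2}, this is a modular form for the group $\Gamma(L\gamma)$, and
\[
\dv(G)=\frac12\sum_{\lambda\in L'\gamma}c_\gamma(\lambda)\,\lambda^\perp,\qquad c_\gamma(\lambda)=c(-Q(\lambda),\lambda\gamma^{-1}).
\]
All vectors of $L'\gamma$ have $r,s\in\Z$. Let $R$ be the set of $\lambda\in L'\gamma$ with $r=0$ and $0<Q(\lambda)\leq m_0$, taken modulo $u\mapsto u+1$. The function $c_\gamma$ is well defined on $R$. We write $\partial_\xi$ for the derivative in the direction $\xi\in V_0$.

\begin{lemma}
\label{lem:koecher}
On the tube $\calT=\{z\in\calH:\;Q(y)<-m_0\}$ the function
\[
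B_\xi(z)=\partial_\xi^2\log G(z)+\frac{\pi^2}{2}\sum_{\lambda\in R}\frac{c_\gamma(\lambda)\,(\lambda_0,\xi)^2}{\sin^2\big(\pi(\lambda_0,z)+\pi u\big)}
\]
is holomorphic. It has a Fourier expansion $\sum_\nu a_\nu(\xi)e((\nu,z))$ over a lattice in $V_0$, in which $a_\nu(\xi)=0$ whenever $Q(\nu)>0$.
\end{lemma}

\begin{proof}
1. The quadratic form $Q(\nu)-(\nu,y)^2/(2Q(y))$ on $V_0(\R)$ is positive definite. Hence $\|\lambda_0\|\ll 1+|(\lambda_0,y)|$ for $\lambda\in R$, locally uniformly in $y$. So the terms of the series decay exponentially, and it defines a meromorphic function.

Suppose that $c_\gamma(\lambda)\neq0$, $r\neq 0$, and $z\in\lambda^\perp$. Then \eqref{eq:pair} gives $Q(z-\lambda_0/r)=Q(\lambda)/r^2$. Writing $z-\lambda_0/r=p+iy$, we find $(p,y)=0$, hence $Q(p)\geq 0$, and therefore
\[
-Q(y)\leq Q(p)-Q(y)=Q(\lambda)/r^2\leq m_0 .
\]
Thus only vectors with $r=0$ contribute to $\dv(G)$ on $\calT$. Locally on $\calT$, the function $G$ is consequently a unit times a product of powers of the affine functions $(\lambda_0,z)+u$. The identity $\pi^2/\sin^2(\pi X)=\sum_{k\in\Z}(X+k)^{-2}$ now shows that the poles cancel in $B_\xi$. Both summands of $B_\xi$ are periodic under a lattice in $V_0$, so there is a Fourier expansion.

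2. We apply Koecher's argument. Fix $y$ with $iy\in\calT$. Since $B_\xi$ is a quadratic form in $\xi$, the integral formula for the Fourier coefficients gives a constant $C$ such that
\begin{align}
\label{eq:bound}
|a_\nu(\xi)|\leq C\,\|\xi\|^2e^{2\pi(\nu,y)}\qquad\text{for all $\nu$ and $\xi$.}
\end{align}
Let $Q(\nu)>0$. Then $(\nu,\cdot)$ takes both signs on each half of the light cone of $V_0(\R)$. As $V_0$ is isotropic, the rational isotropic lines are dense among the real ones. So there is an isotropic $\ell\in V_0$ with $(\nu,\ell)(\ell,y)>0$. Since $n\geq 3$, there is an $\alpha\in V_0$ orthogonal to $\ell$ with $Q(\alpha)>0$. After scaling we may assume that $\ell,\alpha\in L\gamma$. Then the Eichler transformations
\[
E_k(\lambda)=\lambda-k(\lambda,\ell)\alpha+k(\lambda,\alpha)\ell-k^2Q(\alpha)(\lambda,\ell)\ell,\qquad k\in\Z,
\]
belong to $\Gamma(L\gamma)$. They act linearly on $\calT$, multiply $G$ by constants, and preserve $R$ and $c_\gamma$. Hence $B_{E_k\xi}(E_kz)=B_\xi(z)$, that is, $a_\nu(\xi)=a_{E_k\nu}(E_k\xi)$. But $\|E_k\xi\|=O(k^2)$ and
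\[
(E_k\nu,y)=-k^2Q(\alpha)(\nu,\ell)(\ell,y)+O(k).
\]
Letting $k\to\infty$, we obtain $a_\nu(\xi)=0$ from \eqref{eq:bound}.
\end{proof}

For a positive integer $h$ we let
\[
\Delta_h=\left\{\zxz{k}{l}{0}{s}\in\Mat_2(\Z):\; ks=h,\ 0\leq l<s\right\}.
\]
This is a system of representatives for the integral matrices of determinant $h$ modulo left multiplication by $\SL_2(\Z)$. For $M\in\Delta_h$ we put $M^*=hM^{-1}=\kzxz{s}{-l}{0}{k}$.

\begin{proposition}
\label{prop:fj}
For every $h\geq1$ there is a Jacobi function $\psi_h$ of index $h$ such that
\[
\sing(\psi_h\circ\gamma)=\sum_{M\in\Delta_h}\tilde P_{(1,0)\gamma M^*}\circ M\qquad\text{for all $\gamma\in\SL_2(\Z)$.}
\]
\end{proposition}

\begin{proof}
1. We use Lemma \ref{lem:koecher} with $\partial_\xi=\partial_\omega$, so that $(\lambda_0,\xi)=s$. The terms with $s=0$ drop out, and $\pm\lambda$ give the same contribution. If $\lambda\in R$ has $s\geq 1$, then $t\geq(Q(x)-m_0)/s$, and completing the square yields
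\[
(\lambda_0,y)\geq s\left(\Im(\omega)-\frac{Q(\Im\zeta)}{\Im(\tau)}\right)-\frac{m_0\Im(\tau)}{s}.
\]
Hence, once $\Im(\omega)$ exceeds a certain continuous function of $(\tau,\zeta)$, we have $z\in\calT$ and $(\lambda_0,y)>0$ for all these $\lambda$. In this region $\partial_\omega^2\log G$ is holomorphic. Using $\sin^{-2}(\pi X)=-4\sum_{k\geq1}k\,e(kX)$ for $\Im(X)>0$, we get the absolutely convergent expansion
\begin{align}
\label{eq:exp}
\partial_\omega^2\log G=4\pi^2\sum_{\substack{\lambda\in R\\ s\geq1}}\sum_{k\geq 1}ks^2c_\gamma(\lambda)\,e\big(ku+k(\lambda_0,z)\big)+\sum_{Q(\nu)\leq0}a_\nu(\xi)e((\nu,z)).
\end{align}

Taking first $\gamma=1$, we define $4\pi^2h\,\psi_h$ to be the term $\varphi(\tau,\zeta)e(h\omega)$ in the Fourier expansion of $\partial^2_\omega\log F$ with respect to $\omega$, for large $\Im(\omega)$. By the shape of the above region, $\varphi$ is holomorphic on all of $\H\times D_\C$. An element of $\Gamma^J$ acts on $(\tau,\zeta)$ and shifts $\omega$ by a function of $(\tau,\zeta)$. So it commutes with $\partial_\omega$ and with taking this term. Moreover, its automorphy factor is annihilated by $\partial_\omega\log$. It follows that $\psi_h$ is invariant under $\Gamma\cap\Gamma^J$, and that for every $\gamma$ the corresponding term of \eqref{eq:exp} is $4\pi^2h\,\psi_h\circ\gamma$.

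2. It remains to rewrite the first sum in \eqref{eq:exp}. A vector $\lambda$ with $r=0$ lies in $L'\gamma$ if and only if $s\in\Z$, $x\in D'$, and $(t,u)\in\frac jN(a,b)+\Z^2$ for some $j$. Here $j$ is unique modulo $N$, and the class of $\lambda\gamma^{-1}$ is $[as,j,x]$. With the abbreviation
\[
A_{k,s}(j,x,t)=c\big(st-Q(x),[as,j,x]\big)\;e\big(kbj/N+ks\omega+kt\tau+k(x,\zeta)\big)
\]
we therefore have
\begin{align}
\label{eq:singpsi}
\sing(\psi_h\circ\gamma)=\sum_{ks=h}s\sum_{j\bmod N}\;\sum_{x\in D'}\;\sum_{t\in aj/N+\Z}A_{k,s}(j,x,t).
\end{align}
On the other hand, for $M=\kzxz{k}{l}{0}{s}\in\Delta_h$ we have $Mz=(\frac{k\tau+l}{s},k\zeta,ks\omega)$ and $(1,0)\gamma M^*=(as,bk-al)$. Writing the exponents of $P$ as $m=st-Q(x)$, we obtain
\[
\tilde P_{(as,bk-al)}(Mz)=\sum_{j\bmod N}\;\sum_{x\in D'}\;\sum_{t\in aj/N+\frac1s\Z}e\big(l(t-aj/N)\big)\,A_{k,s}(j,x,t).
\]
The sum of $e(l(t-aj/N))$ over $0\leq l<s$ equals $s$ if $t\in aj/N+\Z$, and vanishes otherwise. So summation over $M$ gives \eqref{eq:singpsi}.
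\end{proof}

\section{The converse theorem}
\label{sect:4}

We keep the notation of the previous section and solve the system \eqref{eq:idea}.

\begin{proposition}
\label{prop:solve}
For every non-zero $v\in\Z^2$ there is a Jacobi function $\phi_v$ of index $1$ such that
\begin{align}
\label{eq:goal}
\sing(\phi_v\circ\gamma)=\tilde P_{v\gamma}\qquad\text{for all $\gamma\in\SL_2(\Z)$.}
\end{align}
\end{proposition}

\begin{proof}
We use induction on $h=\gcd(v)$. If $\phi_v$ is a solution for $v$, then $\phi_v\circ\gamma$ is one for $v\gamma$. So we may assume that $v=(h,0)$.

For $M\in\Delta_h$ put $v_M=(1,0)M^*=(s,-l)$. The matrix $M_0=\kzxz{1}{0}{0}{h}$ has $v_{M_0}=v$. Any other $M\in\Delta_h$ has $\gcd(v_M)<h$, so that $\phi_{v_M}$ is already available. (For $h=1$ there is no other $M$.) Hence the equation
\[
\psi_h=\sum_{M\in\Delta_h}\phi_{v_M}\circ M
\]
defines a Jacobi function $\phi_v$ of index $1$.

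Let $\gamma'\in\SL_2(\Z)$, and write $M\gamma'=\gamma_MM'$ with $\gamma_M\in\SL_2(\Z)$ and $M'\in\Delta_h$. Then $M\mapsto M'$ permutes $\Delta_h$, and $(1,0)\gamma'(M')^*=v_M\gamma_M$. By \eqref{eq:singg} and Proposition \ref{prop:fj},
\[
\sum_{M\in\Delta_h}\sing(\phi_{v_M}\circ\gamma_M)\circ M'=\sing(\psi_h\circ\gamma')=\sum_{M\in\Delta_h}\tilde P_{v_M\gamma_M}\circ M' .
\]
The terms with $M\neq M_0$ agree by induction. So \eqref{eq:goal} holds for the matrix $\gamma_{M_0}$.

Given any $\gamma\in\SL_2(\Z)$, we can choose $\gamma'$ such that $\gamma^{-1}M_0\gamma'$ is upper triangular with positive diagonal entries. Then $\gamma\in\gamma_{M_0}\langle T\rangle$, and \eqref{eq:goal} for $\gamma$ follows from \eqref{eq:singg} and the $T$-equivariance of the family $(\tilde P_v)$.
\end{proof}

\begin{theorem}
\label{thm:pp}
If $Z(P)$ is the divisor of a meromorphic modular form for $\Gamma$, then $P$ is the principal part of some $f\in M^!_{1-n/2,L^-}$.
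\end{theorem}

\begin{proof}
We apply Proposition \ref{prop:solve} to a non-zero representative of each class in $(\Z/N\Z)^2$, for instance $(N,0)$ for the zero class. This gives a family $\phi=(\phi_v)_{v\in(\Z/N\Z)^2}$. The group $\Gamma^J$ acts on such families from the right by
\[
(\phi\mid g)_v=\phi_{v\gamma^{-1}}\circ g,\qquad g=\gamma\eta,\quad\gamma\in\SL_2(\Z),\quad \eta\in H(\Z).
\]
The orbit of $\phi$ is finite. By \eqref{eq:singg} and \eqref{eq:goal}, each of its members satisfies
\[
\sing\big((\phi\mid g)_v\big)=\tilde P_v\circ\eta=\tilde P_v .
\]
The average over the orbit is therefore a $\Gamma^J$-invariant family with singular parts $\tilde P_v$. By Lemma \ref{lem:theta} it equals $(\tilde f_v)$ for a holomorphic function $f$ satisfying \eqref{eq:T} and \eqref{eq:S}.

A term $q^m$ of $f$ contributes to $\tilde f_v$ only exponentials $e((\nu,z))$ with $Q(\nu)=-m$. So the bijection of Lemma \ref{lem:theta} takes the part of $f$ with negative exponents to $(\sing(\tilde f_v))=(\tilde P_v)$. This part is thus equal to $P$. In particular, $f$ is meromorphic at the cusp.
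\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $\dv(F)=Z(P)$, and let $f$ be given by Theorem \ref{thm:pp}. Suppose that some coefficient $c(-m,\mu)$ of $P$ is not an integer, and take $m$ maximal. Since $L$ splits $U$, there is a $\lambda\in L+\mu$ with $r=1$ and $Q(\lambda)=m$. It is primitive in $L'$, so the order of $F$ along $\lambda^\perp$ is $\sum_{k\geq1}c(-k^2m,k\mu)\notin\Z$, which is absurd.

Hence $\Psi(z,f)$ is defined, and by Theorem \ref{thm:bo} it has the same divisor as $F$. Both $F/\Psi(z,f)$ and its inverse are holomorphic modular forms. One of them has weight $\leq0$ and is therefore constant.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Choose isotropic vectors $\ell,\ell'\in K$ with $N=(\ell,\ell')>0$, and let $D$ be their orthogonal complement in $K$. Then $L_0=D\oplus U(N)\oplus U$ has finite index in $L$, and $\Gamma(L_0)\subset\Gamma(L)$. Write $\dv(F)=Z(P)$. Let $P_0$ be the principal part for $L_0$ whose component at $\mu_0\in L_0'/L_0$ is that of $P$ at $\mu_0+L$ if $\mu_0\in L'/L_0$, and is zero otherwise. Then $Z(P_0)=Z(P)$, so $P_0$ is the principal part of some $g\in M^!_{1-n/2,L_0^-}$ by Theorem \ref{thm:pp}.

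For $\mu\in L'/L$, let $f_\mu$ be the average of the $g_{\mu_0}$ over the preimages $\mu_0\in L'/L_0$ of $\mu$. Then $f$ has principal part $P$ and satisfies \eqref{eq:T}. If we average \eqref{eq:S} for $g$ in the same way, only the terms with $\mu'\in L'/L_0$ survive. Since $|L_0'/L_0|=[L:L_0]^2\,|L'/L|$, we obtain \eqref{eq:S} for $f$. Now we conclude as in the previous proof.
\end{proof}

\section{An application to other theta lifts}
\label{sect:5}

Let $L=K\oplus U$ with $K=D\oplus U(N)$, so that $K=L\cap V_0$. The Fourier expansion in \cite[Theorem 5.9]{Br1} shows that a cusp form in the kernel of the Kudla--Millson lift satisfies the hypothesis of the following proposition. In the proof of the injectivity theorem \cite[Theorem 5.3]{Br2}, newform theory serves to deduce that such a form vanishes. The dual of the argument of Proposition \ref{prop:solve} does this directly.

\begin{proposition}
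Let $g=\sum_{\mu,m}b(m,\mu)q^m\frake_\mu$ be a cusp form of weight $k$ for $\rho_L$. If $b(Q(\lambda),\lambda)=0$ for all $\lambda\in K'$, then $g=0$.
\end{proposition}

\begin{proof}
For $v\in\Z^2$ let $g_v:\H\to\C[D'/D]$ have the components
\[
g_{v,x}=\sum_{j\bmod N}e(-jv_2/N)\,g_{[v_1,j,x]}.
\]
As in Lemma \ref{lem:theta}, one finds $g_v(\tau+1)=\rho_D(T)g_{vT}(\tau)$ and $g_v(-1/\tau)=\tau^k\rho_D(S)g_{vS}(\tau)$. So the vanishing of $g_v$ depends only on $\gcd(v)$.

We show by induction on $h\geq1$ that $g_{(h,0)}=0$. The induction hypothesis gives $g_{(h,-l)}=0$ for $0<l<h$. Hence, for $x\in D'$,
\begin{align*}
g_{(h,0),x}(\tau)&=\sum_{l=0}^{h-1}e(-lQ(x)/h)\,g_{(h,-l),x}(\tau+l/h)\\
&=h\sum_{j\bmod N}\;\sum_{t\in j/N+\Z}b\big(Q(x)-ht,[h,j,x]\big)\,q^{Q(x)-ht}.
\end{align*}
Each coefficient on the right is $b(Q(\lambda),\lambda)$ for the vector $\lambda\in K'$ with coordinates $s=h$, $t$, $x$, and so it vanishes. Thus $g_v=0$ for all $v\neq0$. Since $g_v$ depends only on $v$ modulo $N$, we conclude that $g=0$.
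\end{proof}

\end{document}
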